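\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Beg}{\mathrm{Beg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\lce}{\mathrm{lce}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\prv}{\mathsf{prev}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lss}{\mathsf{less}}
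\newcommand{\Sy}{\mathsf{S}}
\newcommand{\tpre}{t_{\mathrm{pre}}}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\ppart}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\title{Constant-Time Weighted Ancestor Queries on Suffix Trees\\
in Compact Space with Sublinear-Time Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a text $T\in[0\dd\sigma)^n$ with $2\le\sigma\le n$, a weighted ancestor query on the suffix tree takes a fragment $T[i\dd i+\ell)$ and returns its \emph{locus}: the node whose leaves are the occurrences of the fragment or, equivalently, the corresponding interval of the suffix array. Gawrychowski, Lewenstein, and Nicholson (ESA 2014) answered these queries in constant time using $\Oh(n\log n)$ bits, and Belazzougui, Kosolobov, Puglisi, and Raman (CPM 2021) gave a linear-time construction. Within $\Oh(n\log\sigma)$ bits, the size of the text, the known query time was $\Oh(\log^\epsilon n)$.

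We achieve constant query time in $\Oh(n\log\sigma)$ bits. The data structure is built deterministically in $\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time using $\Oh(n\log\sigma)$ bits of working space. No $o(n)$-time construction was previously known for constant-time queries, in any space. Consequently, the number of occurrences of any fragment, and a collision-free order-preserving name for it, are available in constant time from a compact index.

Kempa and Kociumaka recently obtained the same bounds for the inverse suffix array, which is the case of fragments that end at position $n$. We extend their layering technique to show that the general case reduces to two inverse suffix array queries and $\Oh(n\min(\log\sigma,\log\log n))$ additional bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T=T[1]\cdots T[n]$ be a text over the alphabet $[0\dd\sigma)$. Its \emph{suffix tree} is the compacted trie of the suffixes of $T\$$, where $\$$ is a new smallest character. The \emph{locus} of a substring $P$ is the highest node whose label begins with $P$. The leaves below the locus are the occurrences of $P$, and they fill an interval of the suffix array, the \emph{SA-interval} of $P$. A \emph{locus query} takes a position $i$ and a length $\ell$ and returns the locus of $T[i\dd i+\ell)$. If each node is weighted by the length of its label, the answer is the highest ancestor of leaf $i$ with weight at least $\ell$, so these queries are also called \emph{weighted ancestor queries}. We identify a node with its SA-interval. In a balanced-parentheses representation of the tree, the node is recovered in constant time as the lowest common ancestor of the two end leaves~\cite{Sad07}.

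Farach and Muthukrishnan~\cite{FM96} introduced weighted ancestors to obtain perfect hashing of substrings. They have since become the standard way to pass from a fragment of the text to the suffix tree; see~\cite{GLN14,BKPR21} for applications.

On arbitrary trees with weights up to $n$, the problem is as hard as predecessor search and takes $\Theta(\log\log n)$ time in near-linear space~\cite{FM96,GLN14}. Gawrychowski, Lewenstein, and Nicholson~\cite{GLN14} showed that suffix trees escape this bound: $\Oh(n)$ words suffice for constant query time. This is $\Theta(\log_\sigma n)$ times the size of the text. Compressed suffix trees~\cite{Sad07} occupy only $\Oh(n\log\sigma)$ bits, and they support weighted ancestors in $\Oh(\log^\epsilon n)$ time for every constant $\epsilon>0$~\cite{BCKM20,KK23}; see also~\cite{CSZ24}. These solutions rely on suffix array access or on the equivalent prefix select queries. For binary texts and $\Oh(n)$ bits, both require $\Omega(\log\log n/\log\log\log n)$ time~\cite{KK26b}, so this approach cannot reach constant time.

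The inverse suffix array has recently turned out to be easier. After Thankachan~\cite{Tha26} obtained doubly logarithmic query time in compact space, Kempa and Kociumaka~\cite{KK26a} obtained constant time. Their structure finds the leaf at which a locus query starts, but not the ancestor at which it ends.

\begin{framed}\noindent
\textbf{Question 1.} Can locus queries be answered in $\Oh(1)$ time using $\Oh(n\log\sigma)$ bits?
\end{framed}

\subparagraph*{Construction Algorithms}
The structure of~\cite{GLN14} came without an efficient construction. Belazzougui, Kosolobov, Puglisi, and Raman~\cite{BKPR21} designed a different one, also of $\Oh(n)$ words, that can be built in $\Oh(n)$ time. A packed binary text, however, can be read in $\Oh(n/\log n)$ time. The sublinear-time construction of~\cite{KK23} yields $\Oh(\log^\epsilon n)$-time queries.

\begin{framed}\noindent
\textbf{Question 2.} For small alphabets, can a structure of any size with constant-time locus queries be built in $o(n)$ time?
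\end{framed}

\paragraph{Our Results}
One data structure answers both questions. Table~\ref{tab:results} compares it with earlier work.

\begin{theorem}[Constant-time compact weighted ancestors]\label{th:main}
Let $2\le\sigma\le n$. For every $T\in[0\dd\sigma)^n$, there is a data structure of $\Oh(n\log\sigma)$ bits that, given $i$ and $\ell$, returns the SA-interval of $T[i\dd i+\ell)$ in $\Oh(1)$ worst-case time. Given the packed text, it can be built deterministically in $\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time using $\Oh(n\log\sigma)$ bits of space.
\end{theorem}

The size, the query time, and the preprocessing space are optimal. For binary texts, a faster construction would speed up Dictionary Matching (Section~\ref{sec:lower}). Theorem~\ref{th:main} follows from~\cite{KK26a} and a reduction that works with any representation of the inverse suffix array $\ISA$.

\begin{theorem}[Reduction to the inverse suffix array]\label{th:reduction}
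There is a data structure of $\Oh(n\min(\log\sigma,\log\log n))$ bits that, with access to the packed text, answers a locus query in $\Oh(1)$ time plus at most two $\ISA$ queries. For fragments of length at least $8\log^{18}n$, it suffices to use $\Oh(n/\log n)$ bits, one $\ISA$ query, and no access to the text. The construction bounds are those of Theorem~\ref{th:main}.
\end{theorem}

As in~\cite{GLN14,BKPR21}, a query is specified by a text position. Starting from a node known only by its SA-interval costs one additional suffix array access (Corollary~\ref{cor:nodes}). The answer identifies the locus but does not include the length of its label.

\begin{table}[t]
\centering\small
\caption{Data structures for locus queries. Space is in bits, $\epsilon>0$ is any constant, and $\tpre=n\min(1,\log\sigma/\sqrt{\log n})$. A dash means that no efficient construction was given.}\label{tab:results}
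\begin{tabular}{lllll}
\toprule
Index space & Query time & Prep.\ time & Prep.\ space & Reference\\
\midrule
$\Oh(n\log n)$ & $\Oh(1)$ & -- & -- & \cite{GLN14}\\
$\Oh(n\log n)$ & $\Oh(1)$ & $\Oh(n)$ & $\Oh(n\log n)$ & \cite{BKPR21}\\
$\Oh(n\log\sigma)$ & $\Oh(\log^\epsilon n)$ & $\Oh(n)$, randomized & $\Oh(n\log\sigma)$ & \cite{BCKM20}\\
$\Oh(n\log\sigma)$ & $\Oh(\log^\epsilon n)$ & $\Oh(\tpre)$ & $\Oh(n\log\sigma)$ & \cite{KK23}\\
\midrule
$\Oh(n\log\sigma)$ & $\Oh(1)$ & $\Oh(\tpre)$ & $\Oh(n\log\sigma)$ & Theorem~\ref{th:main}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization}
Section~\ref{sec:overview} outlines the solution and the origin of its ingredients. Section~\ref{sec:prelim} fixes notation and states the results that we use. Section~\ref{sec:threshold} provides two structures for threshold queries on arrays. Section~\ref{sec:locus} proves both theorems and derives their consequences, and Section~\ref{sec:lower} gives the lower bounds.

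\section{Technical Overview}\label{sec:overview}

Let $P=T[i\dd i+\ell)$. The rank $\ISA[i]$ lies in the SA-interval of $P$, so it suffices to count the other occurrences of $P$ on each side of it.

A $\tau$-synchronizing set $\Sy$~\cite{KK19} is a sample of $\Oh(n/\tau)$ positions, each chosen according to the next $2\tau$ characters. Unless $P$ is short or highly periodic, it contains a sampled position $s$, called an \emph{anchor}. The occurrences of $P$ then correspond to the elements of $\Sy$ that agree with $s$ on $a=s-i$ characters to the left and on $t=\ell-a$ characters to the right. If $\Sy$ is sorted by suffixes, the right condition selects an interval that ends at the nearest longest common prefix (LCP) values below $t$. The left condition is a counting query within that interval. Both steps take constant time when the values involved are small compared with the available space, and our task is to arrange this.

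\subsection{Data Structures and Query Algorithms}

\paragraph{Short Fragments}
For $\ell\le\polylog n$, we take $\tau=\Theta(\log_\sigma n)$ and apply the layering idea of Kempa and Kociumaka~\cite{KK26a}. Let $\lambda\approx\log\log n/\log\sigma$. A compact structure can afford $\Theta(\log\log n)$ bits per sampled position at every $\lambda$th context length. The fewer than $\lambda$ remaining characters have only polylogarithmically many values, so they can be counted in constant time. In~\cite{KK26a}, the bits of each layer encode ranks within buckets. We use them for LCP values, truncated at $\polylog n$, between sampled positions that share a left context. A query rounds $a$ down to a multiple of $\lambda$, finds the interval in that layer, and filters it by the remaining characters.

\paragraph{Long Fragments}
Larger LCP values do not fit in $\Oh(\log\log n)$ bits. On the other hand, for $\ell=\Theta(\tau^3)$ we can use a sparser sample and spend $\sqrt\tau\log n$ words per element. We store $\Sy$ in a balanced search tree ordered by left contexts. For each query, some ancestor $\mu$ of $s$ has all candidates in its subtree, and agreeing with $s$ on the left is then the same as agreeing with $\mu$. The left condition thus becomes a threshold on a fixed array. This step is related to the heavy-path decompositions in~\cite{GGN13,GLN14,BKPR21}.

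A long fragment without an anchor lies in a run. As in~\cite{KK19,KK23}, we group runs by their root and by the way they end. Extending the fragment by one period moves each end of its SA-interval by an amount that changes only near the length of a run. We store the answers near those lengths and extrapolate between them.

\subsection{Construction Algorithms}

The structures for long fragments are so sparse that direct algorithms are fast enough. The layers for short fragments may have $\Theta(n/\log\log n)$ entries, which is too many to process one at a time. We follow the packed wavelet-tree constructions~\cite{BGKS15,MNV16,KK26a}: a few layers are computed directly, and the others by word-parallel stable partitioning. The LCP values are carried along by running minima, as in induced LCP computation~\cite{Fis11}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

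Logarithms are binary, and $[x\dd y]$, $[x\dd y)$, and $(x\dd y]$ denote integer intervals. We write $\prec$ for the lexicographic order, in which a proper prefix is smaller than the whole string. An integer $p\ge1$ is a \emph{period} of $X$ if $X[j]=X[j+p]$ whenever both are defined, and $\per(X)$ is the smallest period. The infinite repetition of $X$ is $X^\infty$.

For a nonempty string $P$, let $\Occ(P)$ be the set of positions at which $P$ occurs in $T$, and let
\[
\Beg(P)=|\{j\in[1\dd n]:T[j\dd n]\prec P\}|,\qquad \End(P)=\Beg(P)+|\Occ(P)|.
\]
The suffix array $\SA[1\dd n]$ lists the positions of $T$ in the order of their suffixes, and $\ISA$ is its inverse. Thus, $j\in\Occ(P)$ if and only if $\ISA[j]$ lies in the SA-interval $(\Beg(P)\dd\End(P)]$. For $j,j'\in[1\dd n+1]$, let $\lce(j,j')$ be the length of the longest common prefix of $T[j\dd n]$ and $T[j'\dd n]$, and let $\lcs(j,j')$ be the length of the longest common suffix of $T[1\dd j)$ and $T[1\dd j')$.

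\begin{lemma}\label{lem:glue}
Let $X$ and $Y$ have periods $p$ and $p'$ and a common substring $Z$ with $|Z|\ge p+p'$. Then $\per(X)=\per(Y)$. If moreover $|X|=|Y|$ and $Z$ is a prefix of both or a suffix of both, then $X=Y$.
\end{lemma}
\begin{proof}
We may assume that $p$ and $p'$ are the smallest periods. By the theorem of Fine and Wilf~\cite{FW65}, $Z$ has period $\gcd(p,p')$. Since $Z$ contains a full period of $X$ and of $Y$, both strings have period $\gcd(p,p')$, so $p=p'$. A string with period $p$ is determined by its length and its first, or last, $p$ characters.
\end{proof}

\subsection{Model of Computation}

We use the word RAM with $\Theta(\log n)$-bit words. In a \emph{packed} array, fixed-width entries are stored consecutively, so any $\Oh(\log n)$ consecutive bits can be read in constant time. All algorithms are deterministic. As in~\cite{KK26a}, structures are written out explicitly, so an algorithm that runs in time $t$ uses $\Oh(t)$ words. We assume that $n$ exceeds a sufficiently large constant and denote
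\[
\tpre=n\min\bigl(1,\log\sigma/\sqrt{\log n}\bigr).
\]
Note that $\tpre\ge n/\sqrt{\log n}$ and $\tpre\ge n/\log_\sigma n$. We use $\polylog n$ shared lookup tables, each of size and construction time $\sqrt n\polylog n$, and omit them from the bounds.

\subsection{Suffix Arrays and Longest Common Extensions}

\begin{theorem}[\cite{KK26a}]\label{th:isa}
Let $\epsilon\in(0,1)$ be a constant. Each of the following structures can be built from the packed text in $\Oh(\tpre)$ time, with preprocessing space proportional to its size bound:
\begin{itemize}
\item $\Oh(n\log\sigma)$ bits, answering $\ISA$ queries in $\Oh(1)$ time;
\item $\Oh(n\log\sigma)$ bits, answering $\SA$ queries in $\Oh(\log_\sigma^\epsilon n)$ time;
\item $\Oh(n\log\sigma\log_\sigma^\epsilon n)$ bits, answering $\SA$ queries in $\Oh(1)$ time.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.4]{KK19}}]\label{th:lce}
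After $\Oh(n/\log_\sigma n)$-time preprocessing of the packed text, $\lce$ queries take $\Oh(1)$ time.
\end{theorem}

The packed text can be reversed by table lookups within the same time, so this also applies to $\lcs$ queries.

\begin{theorem}[\cite{BGKS15,MNV16}]\label{th:bitvector}
A packed bitvector of length $n$ can be preprocessed in $\Oh(n/\log n)$ time into $\Oh(n)$ bits that support rank and select, and hence finding the next set bit, in $\Oh(1)$ time.
\end{theorem}

\subsection{String Synchronizing Sets}

\begin{definition}[\cite{KK19}]
Let $1\le\tau\le n/2$. A set $\Sy\subseteq[1\dd n-2\tau+1]$ is \emph{$\tau$-synchronizing} if it satisfies two conditions.
\begin{description}
\item[Consistency:] For $j,j'\in[1\dd n-2\tau+1]$ with $T[j\dd j+2\tau)=T[j'\dd j'+2\tau)$, we have $j\in\Sy$ if and only if $j'\in\Sy$.
\item[Density:] For $j\in[1\dd n-3\tau+2]$, we have $\Sy\cap[j\dd j+\tau)=\emptyset$ if and only if $\per(T[j\dd j+3\tau-1))\le\tau/3$.
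\end{description}
An \emph{anchor} of a fragment $T[i\dd i+\ell)$ is an element of $\Sy\cap[i\dd i+\ell-2\tau]$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{EK26}}]\label{th:sync}
After $\Oh(n/\log_\sigma n)$-time preprocessing of the packed text, given any $\tau\le n/2$, one can output a $\tau$-synchronizing set of size $\Oh(n/\tau)$, as a sorted list, in $\Oh(n/\tau)$ time.
\end{theorem}

The next two lemmas are standard facts about synchronizing sets.

\begin{lemma}\label{lem:periodic}
A fragment $P=T[i\dd i+\ell)$ with $\ell\ge3\tau-1$ has no anchor if and only if $\per(P)\le\tau/3$.
\end{lemma}
\begin{proof}
The intervals $[j\dd j+\tau)$ with $j\in[i\dd i+\ell-3\tau+1]$ have union $[i\dd i+\ell-2\tau]$. By density, $P$ has no anchor if and only if all its substrings of length $3\tau-1$ have a period at most $\tau/3$. This holds if $\per(P)\le\tau/3$. Conversely, suppose that it holds. Consecutive substrings overlap in $3\tau-2\ge\tau$ characters, so they all have the same smallest period by Lemma~\ref{lem:glue}. This is then a period of $P$.
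\end{proof}

\begin{lemma}\label{lem:anchor}
Let $s$ be an anchor of $P=T[i\dd i+\ell)$, and denote $a=s-i$ and $t=\ell-a$. Say that $s'\in\Sy$ \emph{matches} if $\lcs(s,s')\ge a$ and $\lce(s,s')\ge t$. Let $n_<$ and $n_>$ be the numbers of matching $s'$ whose suffix is smaller and larger than $T[s\dd n]$, respectively. Then
\[
\Beg(P)=\ISA[i]-1-n_<\qquad\text{and}\qquad\End(P)=\ISA[i]+n_>.
\]
\end{lemma}
\begin{proof}
If $j\in\Occ(P)$, then $j+a\in\Sy$ by consistency, since $t\ge2\tau$, and $j+a$ matches. If $s'$ matches, then $s'-a\in\Occ(P)$. This bijection removes a common prefix from the suffixes, so it preserves their order.
\end{proof}

\section{Basic Tools for Threshold Queries}\label{sec:threshold}

\subsection{Problem Definition}

\begin{definition}[Threshold queries]
For an array $A[1\dd k]$ with values in $[0\dd U]$ and $t\in[0\dd U+1]$, let
\begin{align*}
\cnt_A(x,y,t)&=|\{z\in[x\dd y):A[z]<t\}|,\\
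\prv_A(x,t)&=\max\bigl(\{0\}\cup\{z\in[1\dd x]:A[z]<t\}\bigr),\\
\nxt_A(x,t)&=\min\bigl(\{k+1\}\cup\{z\in(x\dd k]:A[z]<t\}\bigr).
\end{align*}
\end{definition}

The \emph{$U$-truncated LCP array} of positions $s_1,\ldots,s_k$, listed in the order of their suffixes, is given by $H[1]=0$ and $H[y]=\min(U,\lce(s_{y-1},s_y))$ for $y>1$. For $x<y$, the minimum of $H(x\dd y]$ equals $\min(U,\lce(s_x,s_y))$. This gives the following.

\begin{observation}\label{ob:interval}
If $1\le t\le\min(U,n-s_x+1)$, then the indices $y$ with $\lce(s_x,s_y)\ge t$ form the interval $[\prv_H(x,t)\dd\nxt_H(x,t))$.
\end{observation}

Both structures below are variants of multiary wavelet trees~\cite{BHMM09} in the matrix layout of~\cite{CNO15}. We include proofs because we need $\prv$, $\nxt$, and specific construction times.

\subsection{Threshold Queries for Large Values}

\begin{proposition}\label{pr:large}
Let $d$ be a constant, $B\ge2$, $U+2\le B^d\le n^{\Oh(1)}$, and $1\le k\le n$. In $\Oh(kB)$ time, one can build a structure of $\Oh(kB)$ words that answers threshold queries on $A[1\dd k]$ in $\Oh(1)$ time.
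\end{proposition}
\begin{proof}
Write the integers in $[0\dd U+1]$ with $d$ digits in base $B$, the most significant first. Let $A_1=A$, and let $A_{g+1}$ be $A_g$ stably sorted by the $g$th digit.

\ppart{Components}
For $g\in[1\dd d]$, $x\in[0\dd k]$, and $c\in[0\dd B]$, consider the entries of $A_g$ whose $g$th digit is less than $c$. We store their number $\lss_g(x,c)$ among the first $x$ entries, the last of them at a position at most $x$, and the first of them after $x$. Every entry of $A_g$ also stores its index in $A$.

\ppart{Queries}
Fix a range of $A$ and a threshold $t$ with digits $c_1,\ldots,c_d$. The entries of the range that begin with $c_1,\ldots,c_{g-1}$ occupy an interval $(u_g\dd v_g]$ of $A_g$, in their original order. Indeed, for $g=1$ this is the range itself, and stability gives
\[
u_{g+1}=\lss_g(k,c_g)+\lss_g(u_g,c_g+1)-\lss_g(u_g,c_g),
\]
and likewise for $v_{g+1}$. An entry of the range is less than $t$ if and only if, for some $g$, it lies in $(u_g\dd v_g]$ and its $g$th digit is less than $c_g$. Such a $g$ is unique. Hence, the count is $\sum_g(\lss_g(v_g,c_g)-\lss_g(u_g,c_g))$.

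For $\prv_A(x,t)$, we use the range $[1\dd x]$, take the last such entry for each $g$, and return the largest of their indices in $A$. The query $\nxt$ is symmetric.

\ppart{Construction}
For each $g$, we use one counting sort and $\Oh(B)$ scans.
\end{proof}

\subsection{Threshold Queries for Small Values}

A \emph{pass} reads a packed array from left to right while maintaining a state. For each item, it appends at most one item to each of $\Oh(1)$ packed output arrays. The state and all items have $\Oh(\sqrt{\log n})$ bits, and one step is computable in $\polylog n$ time.

\begin{lemma}\label{lem:pass}
A pass over $k$ items takes $\Oh(1+k/\sqrt{\log n})$ time, using one lookup table.
\end{lemma}
\begin{proof}
For a small constant $\delta>0$, the state and up to $\delta\sqrt{\log n}$ items fit in $\frac12\log n$ bits. We tabulate the resulting state and outputs, which fit in $\Oh(1)$ words.
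\end{proof}

In particular, a stable partition by one bit is a pass with two outputs, followed by their concatenation within the same time bound.

\begin{proposition}\label{pr:small}
Let $U\le\polylog n$ and $k\le n$, and let $A[1\dd k]$ be packed with $\Oh(\log\log n)$ bits per entry. There is a structure for access and threshold queries on $A$ with the following complexities:
\begin{itemize}
\item space usage and preprocessing space $\Oh(k\log\log n+\polylog n)$ bits,
\item preprocessing time $\Oh(k\log\log n/\sqrt{\log n}+\polylog n)$,
\item query time $\Oh(1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $B$ be the largest power of two not exceeding $\sqrt{\log n}$. Then $U+2\le B^d$ for a constant $d$. A \emph{block} of $B$ entries has $o(\log n)$ bits, so queries within a block are answered by table lookup.

\ppart{Components}
First, we store the arrays $A_1,\ldots,A_d$ of Proposition~\ref{pr:large} in packed form. In each $A_g$, we store the $B+1$ values of $\lss_g$ at the start of every \emph{superblock} of $\lceil\log n\rceil$ blocks. At the start of every block, we store the same values relative to the superblock, using $\Oh(\log\log n)$ bits each. The counters take $\Oh(k\log\log n+\polylog n)$ bits.

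Second, let $M_0=A$, and let $M_{h+1}$ list the minima of the blocks of $M_h$. Let $h^*=\Oh(1)$ be the least integer with $B^{h^*}\ge(U+2)\log n$. We store $M_0,\ldots,M_{h^*}$ in packed form. We apply Proposition~\ref{pr:large}, with one digit in base $U+2$, to $M_{h^*}$. This takes $\Oh(k/\log n+U+1)$ words and time.

\ppart{Queries}
Two counters and a lookup give any value of $\lss_g$, and $\cnt$ follows as in Proposition~\ref{pr:large}. To compute $\prv_{M_h}(x,t)$ for $h<h^*$, we first search the block containing $x$, say the $y$th. If this fails, we compute $\prv_{M_{h+1}}(y-1,t)$ recursively and search the returned block, if there is one. The recursion has constant depth. The query $\nxt$ is symmetric.

\ppart{Construction}
We obtain $A_{g+1}$ from $A_g$ by $\log B$ stable partitions, one per bit of the $g$th digit, and $M_{h+1}$ from $M_h$ by one pass. This is $\Oh(\log\log n)$ passes in total. The relative counters of a block fit in one word and follow from those of the previous block by one lookup and one addition. Each superblock takes $\Oh(B)$ further time.
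\end{proof}

\section{Locus Queries}\label{sec:locus}

\subsection{Problem Definition}

\begin{framed}\noindent
\textsc{Indexing for Locus Queries}
\begin{description}
\item[Input:] A packed text $T\in[0\dd\sigma)^n$, where $2\le\sigma\le n$.
\item[Output:] A data structure that, given $i,\ell\ge1$ with $i+\ell\le n+1$, returns $\Beg(P)$ and $\End(P)$ for $P=T[i\dd i+\ell)$.
\end{description}
\end{framed}

For example, if $T=\texttt{mississippi}$, $i=2$, and $\ell=4$, then $P=\texttt{issi}$, $\Beg(P)=2$, and $\End(P)=4$.

Every construction in this section assumes that the first two structures of Theorem~\ref{th:isa} and the preprocessing of Theorems~\ref{th:lce} and~\ref{th:sync} are available. They are built once, in $\Oh(\tpre)$ time and $\Oh(n\log\sigma)$ bits. Of these, the query algorithms use only $\ISA$.

\subsection{Layering for Short Fragments}

\begin{proposition}\label{pr:short}
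Let $\Lambda\le\polylog n$. There is a structure that, with access to the packed text, answers locus queries with $\ell<\Lambda$ and has the following complexities:
\begin{itemize}
\item space usage $\Oh(n\min(\log\sigma,\log\log n))$ bits,
\item preprocessing time $\Oh(\tpre)$,
\item preprocessing space $\Oh(n\log\sigma)$ bits,
\item query time $\Oh(1)$ plus at most two $\ISA$ queries.
\end{itemize}
\end{proposition}
\begin{proof}
Denote
\[
b=\lceil\log(\sigma+1)\rceil,\qquad
\tau=\left\lfloor\frac{\log n}{12b}\right\rfloor,\qquad
\lambda=\left\lceil\frac{\log\log n}{b}\right\rceil.
\]
If $\tau=0$, then $\log\sigma=\Omega(\log n)$, so preprocessing may use $\Oh(n)$ time and words. We compute the $\Lambda$-truncated LCP array of all suffixes and apply Proposition~\ref{pr:small}. A query is answered by Observation~\ref{ob:interval} with $x=\ISA[i]$ and $t=\ell$.

Assume that $\tau\ge1$, so $\tau=\Theta(\log_\sigma n)$. We add one to every character, write it with $b$ bits, and set $T[x]=0$ for $x\le0$. A table converts any $\Oh(\tau)$ characters to this form in constant time, so no second copy of the text is stored. There are $\Oh(n^{1/4})$ strings of length at most $3\tau$ over $[0\dd2^b)$. Let $\Sy$ be the $\tau$-synchronizing set from Theorem~\ref{th:sync}, and let $m=|\Sy|=\Oh(n/\tau)$.

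For $q\ge0$, \emph{layer $q$} is the list $s_{q,1},\ldots,s_{q,m}$ of the elements $s\in\Sy$ sorted lexicographically by their \emph{left context} $T[s-q\dd s)$, with ties broken by $T[s\dd n]$. We define the following objects.
\begin{itemize}
\item The array $H_q$ is the concatenation of the $\Lambda$-truncated LCP arrays of the sublists of layer $q$ with a common left context. In particular, $H_q[x]=0$ at the start of each sublist.
\item The array $V_q$ holds the next $\lambda-1$ characters to the left, the nearest being the most significant:
\[
V_q[x]=\sum_{h=1}^{\lambda-1}T[s_{q,x}-q-h]\cdot2^{(\lambda-1-h)b}<2^{(\lambda-1)b}<\log n.
\]
\item For $s\in\Sy$, let $\gap(s)$ be the largest $g<s$ with $\Sy\cap[s-g\dd s)=\emptyset$. Let $G[x]=\min(\Lambda,\gap(s_{0,x}))$.
\item For $q\in[0\dd\tau)$ and a string $D$ of length $q+2\tau$, let $C[D]$ be the number of $s\in\Sy$ with $T[s-q\dd s+2\tau)\prec D$.
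\end{itemize}

Let $s\in\Sy$, $q<\min(\tau,s)$, and $D=T[s-q\dd s+2\tau)$. We claim that the index of $s$ in layer $q$ is
\begin{equation}\label{eq:index}
C[D]+\ISA[s-q]-\Beg(D).
\end{equation}
Indeed, layer $q$ refines the order by the strings $T[s'-q\dd s'+2\tau)$, so exactly $C[D]$ elements precede those whose string is $D$. By consistency, the map $s'\mapsto s'-q$ takes the latter elements onto $\Occ(D)$, and it preserves the order of suffixes. The rank of $s-q$ within $\Occ(D)$ is $\ISA[s-q]-\Beg(D)$.

\ppart{Components}
\begin{enumerate}
\item The table $C$, and a table of $\Beg$ and $\End$ for two kinds of strings: those of length at most $3\tau$, and those of length in $(3\tau\dd\Lambda)$ with a period at most $\tau/3$. A string of the second kind is indexed by its length and its first $\tau$ characters, which determine it by Lemma~\ref{lem:glue}. The tables take $n^{1/4}\polylog n$ bits.
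\item The characteristic bitvector of $\Sy$, with Theorem~\ref{th:bitvector}. It takes $\Oh(n)$ bits.
\item The structures of Proposition~\ref{pr:small} for $G$, and for $H_q$ and $V_q$ whenever $q<\tau$ is a multiple of $\lambda$.
\end{enumerate}
The arrays in the last component have $K=\Oh(m\lceil\tau/\lambda\rceil)=\Oh(n/\lambda+n/\tau)$ entries in total. Both $\lambda$ and $\tau$ are $\Omega(\max(1,\log\log n/b))$, so
\begin{equation}\label{eq:entries}
K\log\log n=\Oh(n\min(b,\log\log n)).
\end{equation}
This proves the space bound.

\ppart{Queries}
Let $P=T[i\dd i+\ell)$. If $\ell\le3\tau$, we use the table. Otherwise, we find the first $s\in\Sy$ with $s\ge i$. If it does not exist or is not an anchor of $P$, then $\per(P)\le\tau/3$ by Lemma~\ref{lem:periodic}, and we again use the table. In the remaining case, let $a=s-i$ and $t=\ell-a$. By Lemma~\ref{lem:anchor}, it suffices to compute $n_<$ and $n_>$.
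\begin{enumerate}
\item \emph{Suppose that $a<\tau$.} Let $q=\lambda\lfloor a/\lambda\rfloor$ and $r=a-q<\lambda$. Compute the index $x$ of $s$ in layer $q$ by~\eqref{eq:index}, and let $u=\prv_{H_q}(x,t)$ and $v=\nxt_{H_q}(x,t)$. By Observation~\ref{ob:interval}, the interval $[u\dd v)$ holds exactly the $s'$ with $\lcs(s,s')\ge q$ and $\lce(s,s')\ge t$, in the order of their suffixes.

Such an $s'$ matches if and only if it agrees with $s$ on $r$ further characters to the left. The padding causes no false match, because $T[i\dd s)$ contains no zero. With $w=2^{(\lambda-1-r)b}$ and $y=w\lfloor V_q[x]/w\rfloor$, the condition says that the value of $s'$ in $V_q$ lies in $[y\dd y+w)$. Hence,
\[
n_<=\cnt_{V_q}(u,x,y+w)-\cnt_{V_q}(u,x,y),
\]
and $n_>$ is obtained in the same way from $[x+1\dd v)$.

\item \emph{Suppose that $a\ge\tau$.} Compute $x$, $u$, and $v$ as above in layer $0$. We claim that an element $s'$ with $\lce(s,s')\ge t$ matches if and only if $\gap(s')\ge a$.

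If $s'$ matches, then $T[s'-a\dd s'+2\tau)=T[i\dd s+2\tau)$. Since $\Sy\cap[i\dd s)=\emptyset$, consistency gives $\gap(s')\ge a$. Conversely, let $\gap(s')\ge a$. The fragments $T[s'-a\dd s'+2\tau-1)$ and $T[i\dd s+2\tau-1)$ have length at least $3\tau-1$ and no anchor, so both have a period at most $\tau/3$. They share their last $2\tau-1$ characters. By Lemma~\ref{lem:glue}, they are equal, and $s'$ matches.

Hence, $n_<=x-u-\cnt_G(u,x,a)$ and $n_>=v-x-1-\cnt_G(x+1,v,a)$.
\end{enumerate}
In both cases, the query uses one $\ISA$ value in~\eqref{eq:index} and one in Lemma~\ref{lem:anchor}.

\ppart{Construction}
\begin{enumerate}
\item \emph{Construct the tables, the bitvector, and layer $0$.} Each value of $\Beg$ or $\End$ is found in $\polylog n$ time by binary search over $\SA$ with character-by-character comparisons. To compute $C$, we count the elements of $\Sy$ by the string $T[s-\tau\dd s+2\tau)$. For each $q$, we then add up the counts by the last $q+2\tau$ characters and take prefix sums. Radix sorting $\Sy$ by $\ISA$ gives layer $0$ and $G$. This step takes $\Oh(m+n/\log n)$ time.

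\item \emph{Construct every $\kappa$th layer directly,} where $\kappa=\lambda\lceil\sqrt{\log n}/(\lambda b)\rceil$. For each multiple $q_0<\tau$ of $\kappa$, we stably sort layer $0$ by $T[s-q_0\dd s)$ and compute $H_{q_0}$ with $\lce$ queries. This takes $\Oh(m+n^{1/4})$ time per value of $q_0$. If $\kappa=1$, then $\lambda=1$, every $V_q$ is zero, and we skip the next step.

\item \emph{Construct the layers in $[q_0\dd q_0+\kappa)$ by passes.} Since $\kappa>1$, either $\lambda>1$ and $\lambda b<2\log\log n$, or $\lambda=1$ and $b<\sqrt{\log n}$. Thus, $\kappa b=\Oh(\sqrt{\log n})$. In $\Oh(m)$ time, we form a packed array of records in the order of layer $q_0$. The record of $s$ holds its $H_{q_0}$-value and the field $T[s-q_0-\kappa\dd s-q_0)$.

For $g\in[0\dd\kappa b]$, let the \emph{$g$-key} of $s$ be $T[s-q_0-\kappa\dd s)$, read as a binary integer, modulo $2^{q_0b+g}$. After $g$ rounds, the records will be sorted by $g$-key and then by suffix, and their $H$-values will form the truncated LCP arrays of the sublists with a common $g$-key. For $g=hb$, this is layer $q_0+h$ with the array $H_{q_0+h}$.

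The next round stably partitions the records by the next bit of the field, counting from the least significant one. Consider the record at position $x$, and let $y<x$ be the position of the previous record with the same bit, or $y=0$ if there is none. The new $H$-value is the minimum of the old values in $(y\dd x]$. Indeed, if $y=0$ or the two $g$-keys differ, this range contains a zero, as required. Otherwise, the minimum is the truncated $\lce$ of the two positions. A round is therefore one pass whose state is two running minima, followed by a concatenation.

Whenever $q=q_0+h<\tau$ is a multiple of $\lambda$ with $h<\kappa$, one more pass extracts $H_q$ and $V_q$. The field contains the characters needed for $V_q$ because $h+\lambda\le\kappa$. There are $\Oh(\sqrt{\log n})$ passes, so by Lemma~\ref{lem:pass} this step takes $\Oh(m+\sqrt{\log n})$ time per value of $q_0$.

\item \emph{Apply Proposition~\ref{pr:small}.} By~\eqref{eq:entries}, this takes $\Oh(n\min(b,\log\log n)/\sqrt{\log n})=\Oh(\tpre)$ time in total.
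\end{enumerate}
There are $\lceil\tau/\kappa\rceil$ values of $q_0$, so the second and third steps take $\Oh(n/\tau+n/\kappa+n^{1/4}\log n)$ time. This is $\Oh(\tpre)$ because $\kappa\ge\max(1,\sqrt{\log n}/b)$. We process one value of $q_0$ at a time, so the temporary arrays take $\Oh(m+n/\log n)$ words, which is $\Oh(n\log\sigma)$ bits.
\end{proof}

\subsection{Long Fragments with an Anchor}

In this subsection and the next, we fix $\tau\ge2$ with $\tau^3\le n$ and the $\tau$-synchronizing set $\Sy$ from Theorem~\ref{th:sync}. We denote $U=8\tau^3$ and consider fragments with $\tau^3\le\ell<U$. Note that $\tau^3\ge4\tau$. We always use Proposition~\ref{pr:large} with $d=6$ and $B=2\lceil\sqrt\tau\rceil$, so it costs $\Oh(\sqrt\tau)$ words and time per entry.

\begin{proposition}\label{pr:anchored}
There is a structure that answers a locus query with $\tau^3\le\ell<U$, given also an anchor of the fragment and its index in $\Sy$, with the following complexities:
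\begin{itemize}
\item space usage $\Oh(n\log n/\sqrt\tau)$ words,
\item preprocessing time $\Oh(n\log^2n/\sqrt\tau)$,
\item query time $\Oh(1)$ plus one $\ISA$ query.
\end{itemize}
\end{proposition}
\begin{proof}
Order the elements $s\in\Sy$ lexicographically by the reverse of $T[1\dd s)$, and arrange them in a balanced binary search tree. For $\mu\in\Sy$, let $\Sy_\mu$ list the elements in the subtree of $\mu$, this time in the order of their suffixes. The lists have total length $\Oh((n/\tau)\log n)$.

\ppart{Components}
\begin{enumerate}
\item For each $\mu$, the $U$-truncated LCP array $H_\mu$ of $\Sy_\mu$, and the array $R_\mu[x]=\min(U,\lcs(\mu,\Sy_\mu[x]))$.
\item For each $s$, with path $\mu_1,\ldots,\mu_h=s$ from the root, the array $E_s[y]=U-\min(U,\lcs(\mu_y,s))$. With each $y$, we store a pointer to the arrays of $\mu_y$ and the index of $s$ in $\Sy_{\mu_y}$.
\end{enumerate}
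Each $H_\mu$, $R_\mu$, and $E_s$ is equipped with Proposition~\ref{pr:large}. This gives the space bound.

\ppart{Queries}
Let $s$ be the anchor, $a=s-i$, and $t=\ell-a$. The set $I=\{s'\in\Sy:\lcs(s,s')\ge a\}$ is an interval in the order of the tree, and it contains $s$. Let $\mu$ be the first node of $I$ on the path from the root to $s$. Thus, $\mu=\mu_y$ for $y=\nxt_{E_s}(0,U-a+1)$.

Every earlier node on the path lies outside $I$, so all of $I$ is on the same side of it as $s$. Hence, $I$ is contained in the subtree of $\mu$. Moreover, $\lcs(\mu,s)\ge a$, so $s'\in I$ if and only if $\lcs(\mu,s')\ge a$.

Let $x$ be the index of $s$ in $\Sy_\mu$, and let $u=\prv_{H_\mu}(x,t)$ and $v=\nxt_{H_\mu}(x,t)$. By Observation~\ref{ob:interval}, the matching elements are those in $[u\dd v)$ whose $R_\mu$-value is at least $a$. Therefore,
\[
n_<=x-u-\cnt_{R_\mu}(u,x,a),\qquad n_>=v-x-1-\cnt_{R_\mu}(x+1,v,a),
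\]
and Lemma~\ref{lem:anchor} gives the answer.

\ppart{Construction}
Comparisons in either order, and all array entries, take constant time by Theorem~\ref{th:lce}. Sorting all lists takes $\Oh((n/\tau)\log^2n)$ time, and Proposition~\ref{pr:large} takes $\Oh(n\log n/\sqrt\tau)$ time in total.
\end{proof}

\subsection{Long Periodic Fragments}

A \emph{gap} is a pair $s'<s''$ of consecutive elements of $\Sy\cup\{0,n-2\tau+2\}$. If the fragment $T[s'+1\dd s''+2\tau-1)$ has length at least $\tau^3$, we call it the \emph{run} of the gap. In that case, $s''-s'>\tau^3/2$, so there are $\Oh(n/\tau^3)$ runs.

\begin{lemma}\label{lem:runs}
Every run $T[\alpha\dd\beta)$ has smallest period $p\le\tau/3$, and either $\beta=n+1$ or $T[\beta]\ne T[\beta-p]$. Every fragment of length at least $\tau^3$ with a period at most $\tau/3$ lies in exactly one run, and the two have the same smallest period.
\end{lemma}
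\begin{proof}
A run has no anchor, so $p\le\tau/3$ by Lemma~\ref{lem:periodic}. If $\beta\le n$, then $s''=\beta-2\tau+1$ belongs to $\Sy$ and is an anchor of $T[\alpha\dd\beta]$. By the same lemma, $p$ is not a period of $T[\alpha\dd\beta]$.

A fragment $T[j\dd j+\ell)$ with $\ell\ge\tau^3$ lies in the run of a gap if and only if $[j\dd j+\ell-2\tau]\subseteq(s'\dd s''-1]$. If it has no anchor, this holds for exactly one gap. The smallest periods agree by Lemma~\ref{lem:glue}.
\end{proof}

The \emph{root} of a run $T[\alpha\dd\beta)$ with smallest period $p$ is the lexicographically smallest rotation $Q$ of $T[\alpha\dd\alpha+p)$. The $p$ rotations are distinct because $p$ is the smallest period. For $\phi\in[0\dd p)$, denote
\[
P_{Q,\phi}(\ell)=Q^\infty[\phi+1\dd\phi+\ell].
\]
The run equals $P_{Q,\phi}(\beta-\alpha)$ for a unique $\phi$, and we say that its position $j$ has \emph{phase} $(\phi+j-\alpha)\bmod p$. By Lemma~\ref{lem:runs}, for $\ell\ge\tau^3$, the occurrences of $P_{Q,\phi}(\ell)$ correspond one-to-one to the pairs of a run $T[\alpha\dd\beta)$ with root $Q$ and a position $j\in[\alpha\dd\beta-\ell]$ of phase $\phi$.

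A run is \emph{falling} if $\beta=n+1$ or $T[\beta]<T[\beta-p]$, and \emph{rising} otherwise. Let $N^-(Q,z)$ and $N^+(Q,z)$ be the numbers of falling and rising runs with root $Q$ and length at least $z$.

\begin{lemma}\label{lem:affine}
Let $Q$ be a root of length $p$, let $\tau^3\le\ell\le z-p$, and suppose that no run with root $Q$ has length in $[\ell\dd z)$. Then, for every $\phi\in[0\dd p)$,
\begin{align*}
\Beg(P_{Q,\phi}(\ell))&=\Beg(P_{Q,\phi}(\ell+p))-N^-(Q,z),\\
\End(P_{Q,\phi}(\ell))&=\End(P_{Q,\phi}(\ell+p))+N^+(Q,z).
\end{align*}
\end{lemma}
\begin{proof}
Denote $P=P_{Q,\phi}(\ell)$ and $P'=P_{Q,\phi}(\ell+p)$. Since $P$ is a prefix of $P'$, the value $\Beg(P')-\Beg(P)$ counts the $j\in\Occ(P)\setminus\Occ(P')$ with $T[j\dd n]\prec P'$, and $\End(P)-\End(P')$ counts the other elements of this set.

These elements are the positions $j$ of phase $\phi$ with $\ell\le\beta-j<\ell+p$ in the runs $T[\alpha\dd\beta)$ with root $Q$. A run that contains one has length at least $\ell$, and hence at least $z$. Conversely, a run of length at least $z\ge\ell+p$ contains all $p$ positions of $(\beta-\ell-p\dd\beta-\ell]$, and exactly one of them has phase $\phi$.

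The suffix at this position agrees with $P'$ on $\beta-j$ characters. It then ends, or it continues with $T[\beta]$ where $P'$ has $T[\beta-p]$. Thus, it is smaller than $P'$ if and only if the run is falling.
\end{proof}

\begin{proposition}\label{pr:periodic}
There is a structure that answers a locus query with $\tau^3\le\ell<U$, given also a pointer to a run containing the fragment, with the following complexities:
\begin{itemize}
\item space usage $\Oh(n/\tau)$ words,
\item preprocessing time $\Oh((n/\tau)\log^2n)$,
\item query time $\Oh(1)$.
\end{itemize}
\end{proposition}
\begin{proof}
For each root $Q$, let $Z_Q$ be the increasing array of the distinct values $\min(U,\beta-\alpha)$ over the runs with root $Q$.

\ppart{Components}
\begin{enumerate}
\item For each run, its first position, the phase of that position, its period, and a pointer to the data of its root.
\item For each root $Q$, the array $Z_Q$ with Proposition~\ref{pr:large}.
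\item For each $z$ in $Z_Q$, the numbers $N^-(Q,z)$ and $N^+(Q,z)$, and the values $\Beg$ and $\End$ of $P_{Q,\phi}(z-r)$ for all $\phi,r\in[0\dd|Q|)$.
\end{enumerate}
Each of the $\Oh(n/\tau^3)$ runs contributes $\Oh(\tau^2)$ words.

\ppart{Queries}
From the run, we obtain $Q$, $p=|Q|$, and the phase $\phi$ of $i$, so the fragment is $P_{Q,\phi}(\ell)$. One $\cnt$ query finds the smallest $z\ge\ell$ in $Z_Q$. It exists because the given run has length at least $\ell$ and $\ell<U$. No run with root $Q$ has length in $[\ell\dd z)$.

Write $z-\ell=kp+r$ with $0\le r<p$. Applying Lemma~\ref{lem:affine} to the lengths $\ell,\ell+p,\ldots,\ell+(k-1)p$ shows that the answer is
\[
\Beg(P_{Q,\phi}(z-r))-k\cdot N^-(Q,z)\qquad\text{and}\qquad\End(P_{Q,\phi}(z-r))+k\cdot N^+(Q,z).
\]

\ppart{Construction}
A scan of $\Sy$ lists the runs. For each run, $\Oh(\tau)$ $\lce$ queries find its smallest period and its smallest rotation, which is a fragment of the run. Sorting the runs by root and length, again with $\lce$ queries, gives the arrays $Z_Q$ and the numbers $N^\pm$.

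Each of the $\Oh(n/\tau)$ values of $\Beg$ and $\End$ is found by binary search over $\SA$. To compare a suffix $T[j\dd n]$ with $P_{Q,\phi}(z-r)$, let $j_0$ be the first position of phase $\phi$ in some run with root $Q$. The longest common prefix of $T[j\dd n]$ and $Q^\infty[\phi+1\dd\,]$ has length $\lce(j,j_0)$ if this is less than $p$, and $p+\lce(j,j+p)$ otherwise. This length and the next character decide the comparison. One binary search thus takes $\Oh(\log^2n)$ time.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Let $\tau_1$ be the smallest power of two that is at least $\log^6n$, and let $\Lambda=\tau_1^3<8\log^{18}n$. Proposition~\ref{pr:short} answers the queries with $\ell<\Lambda$.

\ppart{Components}
For every power of two $\tau\ge\tau_1$ with $\tau^3\le n$, we store the structures of Propositions~\ref{pr:anchored} and~\ref{pr:periodic}. For each positive multiple $y\le n-2\tau+1$ of $\tau$, we also store the gap with $s'<y\le s''$, the indices of its endpoints, and a pointer to its run if it has one. The sum over $\tau$ is geometric, so the size is $\Oh(n\log n/\sqrt{\tau_1})=\Oh(n/\log^2n)$ words, or $\Oh(n/\log n)$ bits.

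\ppart{Queries}
For $\ell\ge\Lambda$, let $\tau=2^{\lfloor\lfloor\log\ell\rfloor/3\rfloor}$, computed by table lookups. Then $\tau\ge\tau_1$ and $\tau^3\le\ell<8\tau^3$. The number $y=\tau\lceil i/\tau\rceil$ lies in $[i\dd i+\ell-2\tau]$, and we retrieve its gap $s'<y\le s''$.

If $s'\ge i$, then $s'$ is an anchor. If $s''\le i+\ell-2\tau$, then $s''$ is an anchor. In either case, we use Proposition~\ref{pr:anchored}. Otherwise, the fragment lies in the run of this gap, and we use Proposition~\ref{pr:periodic}. The query reads no text and at most one $\ISA$ value.

\ppart{Construction}
The structures for all $\tau\ge\tau_1$ take $\Oh(n\log^2n/\sqrt{\tau_1})=\Oh(n/\log n)$ time, and hence $\Oh(n)$ bits of working space. The shared preprocessing and Proposition~\ref{pr:short} take $\Oh(\tpre)$ time and $\Oh(n\log\sigma)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Store the packed text, the structure of Theorem~\ref{th:reduction}, and the $\ISA$ structure of Theorem~\ref{th:isa}.
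\end{proof}

\subsection{Consequences}

\begin{corollary}[Counting and naming substrings]
Within the bounds of Theorem~\ref{th:main}, one can return, for any fragment $P$, its number of occurrences and a name in $[0\dd n)\times[1\dd n]$. Two fragments have the same name if and only if they are equal as strings, and the lexicographic order of names is that of the strings.
\end{corollary}
\begin{proof}
Return $\End(P)-\Beg(P)$ and $(\Beg(P),|P|)$. Equal strings get equal names. Let $P\prec P'$. If $P$ is a prefix of $P'$, then $\Beg(P)\le\Beg(P')$ and $|P|<|P'|$. Otherwise, a suffix beginning with $P$ is counted in $\Beg(P')$ but not in $\Beg(P)$, so $\Beg(P)<\Beg(P')$.
\end{proof}

\begin{corollary}[Ancestors of arbitrary nodes]\label{cor:nodes}
Let $\epsilon\in(0,1)$ be a constant. Given the SA-interval of a node and a positive $\ell$ not exceeding the length of its label without $\$$, its highest ancestor of weight at least $\ell$ can be found in $\Oh(\log_\sigma^\epsilon n)$ time using $\Oh(n\log\sigma)$ bits, or in $\Oh(1)$ time using $\Oh(n\log\sigma\log_\sigma^\epsilon n)$ bits.
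\end{corollary}
\begin{proof}
Use Theorem~\ref{th:isa} to compute $i=\SA[x]$ for some $x$ in the interval, and ask the locus query $(i,\ell)$.
\end{proof}

For a text that ends with a unique smallest character, a constant $\epsilon\in(0,1)$, and an integer $1\le k=\Oh(\log\sigma)$, Thankachan~\cite{Tha26} answers $\ISA$ queries in $\Oh(k+\log\log n/\log\log\sigma)$ time using the packed text and $\Oh((n/k)\log\sigma+n\log^\epsilon\sigma)$ further bits. Theorem~\ref{th:reduction} then gives the following.

\begin{corollary}[Succinct space]
For such a text, if $\log\sigma=\omega(\log\log n)$ and $k=\omega(1)$ grows arbitrarily slowly, then locus queries can be answered in $\Oh(k+\log\log n/\log\log\sigma)$ time using $(1+o(1))\,n\log\sigma$ bits, including the text.
\end{corollary}

\section{Lower Bounds for Space and Preprocessing Time}\label{sec:lower}

Since $\ISA[i]=\Beg(T[i\dd n])+1$, every structure for locus queries also answers $\ISA$ queries. The $\Omega(n\log\sigma)$-bit lower bound for the latter~\cite{KK26b} shows that the size and the preprocessing space in Theorem~\ref{th:main} are optimal.

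In \emph{Dictionary Matching}, we are given a packed binary text of length $n$ and $\Theta(n/\log n)$ packed binary patterns of a common length $\Theta(\log n)$, and we must decide whether any pattern occurs in the text. Kempa and Kociumaka~\cite{KK25} reduce this problem, in $\Oh(n/\log n)$ time, to $\Oh(n/\log n)$ $\ISA$ queries on a binary text of length $\Theta(n)$; see also~\cite{KK26a}. Replacing each of these by a locus query yields the following.

\begin{corollary}
If a structure for locus queries on binary texts has query time $o(\sqrt{\log n})$ and preprocessing time $o(n/\sqrt{\log n})$, then Dictionary Matching can be solved in $o(n/\sqrt{\log n})$ time.
\end{corollary}

\end{document}
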